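# Crossing Minimization for Monotone Drawings and for Upward Drawings of Mixed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study drawings in which every edge is a $y$-monotone curve and some edges may have prescribed directions. We show that the monotone crossing number is fixed-parameter tractable in the number of crossings, that this remains true with $d$ prescribed directions when $d$ is added to the parameter, and that upward planarity of a mixed graph with a given embedding can be tested in quadratic time. The last result answers a question left open by Binucci and Didimo and by Frati, Kaufmann, Pach, Tóth and Wood. We describe upward drawings by difference constraints with parity conditions, and derive from this description a characterization to which Courcelle's theorem applies.

## 1 Introduction

A *monotone drawing* of a graph represents every edge by a curve that meets each horizontal line at most once. The *monotone crossing number* $\operatorname{mon-cr}(G)$ is the least number of crossings in such a drawing [15, 24]. Straight-line drawings are monotone after a slight rotation, as are book drawings made of semicircles on a vertical spine. The monotone crossing number can exceed the ordinary crossing number, but is at most quadratic in it [24]. More generally, in a *mixed graph* some of the edges are directed. An *upward drawing* of a mixed graph is a monotone drawing in which every directed edge rises from its tail to its head. We write $\operatorname{ucr}(G)$ for the least number of crossings in an upward drawing.

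Both numbers are NP-hard to compute. The first equals the ordinary crossing number once the edges are subdivided enough, and testing $\operatorname{ucr}(G)=0$ is NP-complete when all edges are directed [16]. Two basic questions about tractability have remained. First, the ordinary crossing number is fixed-parameter tractable [18], as are many of its variants, but we know of no earlier algorithm for testing $\operatorname{mon-cr}(G)\le k$ that is polynomial even for each fixed $k$. Second, when a planar embedding is given, upward planarity is polynomial if all edges are directed [4] and trivial if none is. The mixed case was raised by Binucci and Didimo [5] and left open by Frati et al. [14]. In this paper we resolve both questions.

### 1.1 New results

For a mixed graph of size $n$ with $d$ directed edges, we test $\operatorname{ucr}(G)\le k$ in time $f(k+d)\,n$, where $f$ is computable. Taking $d=0$ gives a linear-time fixed-parameter algorithm for the monotone crossing number. By [16], the dependence on $d$ cannot be dropped unless $\mathsf P=\mathsf{NP}$. When the embedding is given, we test upward planarity in time $O((d+1)n)$. The same method decides in polynomial time whether a given drawing, with any number of crossings, can be deformed into a monotone one.

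Our crossing minimization algorithm follows the plan that Bannister and Eppstein [3] used for book drawings. The vertex order in a book drawing cannot be named in monadic second-order logic. They replace it by an edge partition, subject to conditions on cycles and to the planarity of a graph with split vertices. They then enumerate crossing diagrams and apply Courcelle's theorem.

The vertical order in a monotone drawing presents the same obstacle. We replace it by a *frame*: a subgraph through the crossings, together with the side on which every other edge meets it. Planarity of the graph split along the frame certifies that an embedding exists. Two structural facts do the rest. Whether an embedding is upward depends only on its frame, and every failure is visible in a subgraph of bounded size.

### 1.2 Related work

Bertolazzi et al. [4] characterized upward plane digraphs by assignments of angles, and Didimo and Pizzonia [12] used flows to describe the upward orientations of undirected plane graphs. For mixed plane graphs, integer programming formulations are known [5, 6]. Frati et al. [14] gave a cubic algorithm for outerplane graphs and linear algorithms for two classes of triangulations. Representing planar flows by potentials is classical [13, 21]; our observation is that a prescribed direction constrains only the parity of one potential. Monotonicity of drawings of complete graphs was studied by Aichholzer et al. [1].

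Grohe [18] introduced the combination of treewidth reduction and Courcelle's theorem for crossing numbers. Münch and Rutter [23] and Hamm, Klute and Parada [19] extended it to drawings with forbidden patterns. The latter also guess embedding choices relative to a few vertices, and they treat the pseudolinear crossing number using the obstructions of [2]. We know of no earlier list of obstructions for monotone drawings of general graphs. The framework of Colin de Verdière and Hliněný [8] requires that uncrossed edges can be added freely, whereas here every edge imposes a constraint. Our treewidth reduction adapts Grohe's argument; see [17, 22] for earlier reductions that run in linear time.

As in most of these applications of Courcelle's theorem, our function $f$ is very large, and we do not estimate it.

## 2 Preliminaries

### 2.1 Corners, flaps and isthmuses

Input graphs are simple, and $n$ counts their vertices and edges. In a drawing, edges avoid vertices other than their ends, and meet elsewhere only in finitely many proper crossings of two edges. A *plane graph* is a graph with a crossing-free drawing, taken up to orientation-preserving homeomorphism of the plane. Subgraphs inherit the drawing, and hence an outer face. A mixed plane graph is *upward* if its drawing is equivalent to an upward one. Components can be handled separately, and shrunk to fit into faces, so we assume that graphs are connected.

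A *corner* at a vertex is the gap from one incident edge $e$ to the next edge $e'$ counterclockwise. A leaf has one corner. We regard a face as a cyclic sequence of corners, in which this corner is followed by the one that starts at the other end of $e'$. An *isthmus* is an edge on no cycle, or equivalently an edge with the same face on both sides. A *flap* of a cycle $Z$ is either a chord, or a component of $G-V(Z)$ together with its edges to $Z$.

### 2.2 Treewidth and logic of graphs

We use the fact that a planar graph with no $g\times g$ grid minor has treewidth $O(g)$ [25].

The logic $\mathrm{MSO}_2$ allows quantification over vertices, edges, and sets of either. It can express connectivity and planarity [10]. We supply the $d$ directed edges and their tails to a formula as constants.

**Lemma 1 (Courcelle [9], with Bodlaender [7]).** *An $\mathrm{MSO}_2$ formula $\phi$ can be evaluated on a graph of treewidth at most $w$ in time $f(w,|\phi|)\,n$, for a computable function $f$.*

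**Lemma 2 (backwards translation [10]).** *Suppose that $G'$ is built from $G$ and some set parameters by making a bounded number of copies of each vertex and edge, with $\mathrm{MSO}_2$ formulas defining which copies are vertices or edges of $G'$ and which are incident. Then every $\mathrm{MSO}_2$ statement about $G'$ can be effectively translated into one about $G$ and the parameters.*

### 2.3 Crossing diagrams

A *crossing diagram* with at most $k$ crossings lists some abstract directed edges, with a nonempty sequence of crossing names along each. There are at most $k$ names, each occurring once on each of exactly two edges. There are finitely many diagrams for each $k$.

To *place* a diagram $D$ in $G$, we identify its edges with distinct edges of $G$, respecting prescribed directions. The *planarization* $G_D$ has a new vertex for each name. It replaces each listed edge by a directed path through its names, and then subdivides every edge of these paths once. Thus $G_D$ is simple and connected, with at most $d+8k$ directed edges.

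**Lemma 3.** *We have $\operatorname{ucr}(G)\le k$ if and only if, for some placement of some such diagram, $G_D$ has a crossing-free upward drawing.*

*Proof.* An upward drawing of $G$ determines a diagram and a drawing of $G_D$. Conversely, a drawing of $G_D$ draws $G$ with at most $k$ points where two edges meet. If the edges only touch at such a point, a small horizontal perturbation separates them. ∎

## 3 Upward planarity with a fixed embedding

### 3.1 Angles

Let $P$ be a connected plane graph with at least one edge. An *angle function* gives each corner $c$ an integer $a(c)$ such that, for each vertex $v$ and face $\varphi$,

$$\sum_{c\text{ at }v}a(c)=2,\qquad \sum_{c\in\varphi}(1-a(c))=\begin{cases}2&\varphi\text{ inner},\\-2&\varphi\text{ outer}.\end{cases}$$

One may think of $a(c)$ as an angle, in units of $\pi$, in a drawing with nearly vertical edges. An orientation of $P$ *fits* $a$ if $a(c)$ is odd exactly when one edge of $c$ enters its vertex and the other leaves it.

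**Lemma 4 (Bertolazzi et al. [4]; see also [11]).** *An acyclically oriented connected plane graph is upward if and only if its orientation fits a nonnegative angle function. In an upward straight-line drawing, one such function counts, for each corner, how many of the two horizontal rays from its vertex start inside it.*

Fix a straight-line drawing of $P$ with no horizontal edge, ignoring any prescribed directions. It can be found in linear time [26]. Let $a_0$ be its angle function, and let $O_0$ be its upward orientation.

The *restriction* of an angle function to a connected subgraph with at least one edge gives each corner of the subgraph the sum of the values of the corners merged into it.

### 3.2 Potentials

The *medial digraph* $M$ has the edges of $P$ as nodes, and an arc $e\to e'$ for each corner from $e$ to $e'$. It is a strongly connected plane digraph. Its faces correspond to the vertices and faces of $P$, and each is bounded by the corresponding corners, consistently directed.

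For a *potential* $\theta:E(P)\to\mathbb Z$ and a corner $c$ from $e$ to $e'$, put

$$a_\theta(c)=a_0(c)+\theta(e')-\theta(e).$$

Let $O_\theta$ be $O_0$ with the edges of odd potential reversed. For each directed edge $g$, let $p(g)=0$ if its direction agrees with $O_0$, and $p(g)=1$ otherwise.

**Lemma 5.**

1. *The angle functions of $P$ are exactly the functions $a_\theta$. The orientations that fit $a_\theta$ are $O_\theta$ and its reverse, $O_{\theta+1}$.*
2. *A restriction of an angle function is an angle function, and fitting orientations restrict to fitting orientations.*
3. *The mixed plane graph $P$ is upward if and only if some potential satisfies $a_\theta\ge0$ and $\theta(g)\equiv p(g)\pmod 2$ for every directed edge $g$.*

*Proof.* A function $a$ is an angle function exactly when $a-a_0$ sums to zero around every face of $M$. Since $M$ is plane, this means that $a-a_0$ is the difference function of a potential. Reversing exactly one of the two edges of a corner changes the parity required there, so $O_\theta$ fits $a_\theta$. As $M$ is connected, these parities determine the orientation up to reversal. This proves (1).

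The restriction of $a_0$ is the angle function of the subdrawing, and differences of $\theta$ telescope. This proves (2).

An orientation fitting a nonnegative angle function is acyclic. Indeed, the restriction to a directed cycle would have value $1$ at every corner, violating the face equation. Now (3) follows from (1) and Lemma 4. ∎

Give the arcs of $M$ the lengths $a_0\in\{0,1,2\}$, and let $\delta$ denote directed distance. The condition $a_\theta\ge0$ says that $\theta(e)\le\theta(e')+a_0(c)$ for every arc. Therefore values of $\theta$ on a nonempty set $F$ of edges extend to a potential with $a_\theta\ge0$ if and only if

$$\theta(g)\le\theta(g')+\delta(g,g')\quad\text{for all }g,g'\in F.\tag{1}$$

An extension is given by $\theta(e)=\min_{g\in F}(\delta(e,g)+\theta(g))$.

**Lemma 6.** *The mixed plane graph $P$ is upward if and only if the complete digraph on its directed edges, with weights*

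$$w(g,g')=\left\lfloor\frac{\delta(g,g')+p(g')-p(g)}2\right\rfloor,$$

*has no negative cycle.*

*Proof.* With no directed edges, take $\theta=0$. Otherwise write $\theta(g)=2x(g)+p(g)$ for each directed edge $g$. For integers $x(g)$, condition (1) becomes $x(g)\le x(g')+w(g,g')$. These inequalities have an integer solution exactly when there is no negative cycle. ∎

**Theorem 1.** *Whether a mixed plane graph with $d$ directed edges is upward can be decided in time $O((d+1)n)$.*

*Proof.* Run $d$ rounds of the Bellman–Ford algorithm on the digraph of Lemma 6, starting from $x=0$. There is no negative cycle exactly when the last round changes nothing. A round replaces $x(g)$ by $\lfloor(L(g)-p(g))/2\rfloor$, where

$$L(g)=\min_{g'}\bigl(\delta(g,g')+2x(g')+p(g')\bigr).$$

One multi-source shortest path computation in $M$ finds all the values $L(g)$. Since $w\ge-1$, all numbers involved are integers of absolute value $O(n)$. With a bucket queue, each round takes $O(n)$ time. ∎

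**Theorem 2.** *Given a drawing of an undirected graph with $m$ edges and $\kappa$ crossings, we can decide in time $O(n+m(m+\kappa))$ whether it is homeomorphic to a monotone drawing.*

*Proof.* Reject if an edge crosses itself. Otherwise turn the crossings into vertices, subdivide each resulting edge, and treat each component $P$ separately. We need an upward orientation of $P$ in which consecutive pieces $e,e'$ of an original edge are directed consistently.

For a nonnegative angle function, this means that the corners from $e$ to $e'$ at their common vertex sum to $1$. That is an equation fixing $\theta(e')-\theta(e)$. After using these equations to eliminate variables, we have one variable per original edge and $O(m+\kappa)$ difference inequalities. Bellman–Ford decides whether they have a solution. ∎

## 4 Upward planarity with few directed edges

### 4.1 Small obstructions

A walk in $M$ *meets* the vertices of $P$ at which its corners lie. It *traverses* an edge $e$ when the corners just before and after a visit to $e$ lie at different ends of $e$.

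**Lemma 7.** *A simple directed cycle in $M$ of length $\lambda$ meets at most $3\lambda$ vertices of $P$.*

*Proof.* If the cycle traverses no edge, it circles one vertex and $\lambda=2$. Otherwise it traverses $s$ distinct edges forming a closed trail, and $s\ge3$ because $P$ is simple. The cycle visits each of these edges only once, so it follows the boundary of one face of the subgraph they form. By Lemma 5(2), $\lambda=s\pm2\ge s/3$. ∎

**Lemma 8.** *If a mixed plane graph with $d$ directed edges is not upward, then it has a connected subgraph with at most $4d$ vertices that contains a directed edge and is not upward.*

*Proof.* Take a simple negative cycle $g_1,\dots,g_j$ from Lemma 6, and join its consecutive members by shortest paths in $M$. This gives a closed walk $W$. Summing the inequalities

$$2w(g,g')\ge\delta(g,g')+p(g')-p(g)-1$$

shows that $W$ has length at most $j-2$. Its arcs can be partitioned into simple cycles, so by Lemma 7 it meets at most $3(j-2)$ vertices.

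Let $H$ consist of $g_1,\dots,g_j$ and the edges that $W$ traverses. This subgraph is connected and has at most $3(j-2)+j\le4d$ vertices. Between consecutive visits to edges of $H$, the walk $W$ sweeps exactly one corner of $H$. Hence it gives walks of the same lengths from each $g_i$ to the next in the medial digraph of $H$, with the restricted function $a_0$. The negative cycle persists, and $H$ is not upward. ∎

### 4.2 Frames

Now let $P$ be a connected mixed graph without a given embedding, and let $o$ be a leaf of $P$. A *frame* consists of:

- a connected subgraph $Y$ containing $o$ and all the directed edges;
- a cyclic order of the edges of $Y$ at each vertex of $Y$;
- for each edge outside $Y$ and each of its ends that lies in $Y$, a corner of $Y$ at that vertex.

A plane embedding *agrees* with the frame if it induces these cyclic orders, puts these edge ends in their corners, and has $o$ on its outer face.

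The *cut graph* has as vertices the corners of $Y$ and the vertices outside $Y$. Its edges are the edges outside $Y$, attached at their assigned corners. It depends only on the frame. Write $\operatorname{dist}$ for distance in the cut graph.

Let $b$ be a nonnegative angle function of $Y$. Put $t(c)=1-b(c)$, except that at the corner of $o$ we add $4$ to this value. Then $t\ge-1$, and $t$ sums to $2$ on every face of $Y$. For corners $c,c'$ of the same face, let $A(c',c)$ be the set of corners strictly after $c'$ and strictly before $c$. When $c=c'$, this means all other corners of the face. We write $t(A)$ for the sum of $t$ over $A$.

**Lemma 9.** *In an embedding of $P$ that agrees with the frame, $b$ is the restriction of a nonnegative angle function if and only if*

$$\operatorname{dist}(c,c')-1+t(A(c',c))\ge0\tag{2}$$

*for all distinct corners $c,c'$ on a common face of $Y$.*

*Proof.* We use one calculation in both directions. Let $a$ be an angle function that restricts to $b$. Suppose that a face of a connected subgraph containing $Y$ consists of $s+1$ corners along a walk of $s$ edges from $c$ to $c'$, followed by the corners $A(c',c)$ of $Y$. The face equation shows that the values of $a$ at the first $s+1$ corners sum to

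$$s-1+t(A(c',c)).\tag{3}$$

First suppose that $a\ge0$. Let $Q$ be a shortest path from $c$ to $c'$ in the cut graph, and put $A=A(c',c)$. Let $c=c_0,c_1,\dots,c_r=c'$ be the corners of $A\cup\{c,c'\}$ on $Q$, in order along $Q$.

The path $Q$ is a simple arc in the closed disk obtained by cutting out the face of $Y$. Hence these corners occur in reverse order along $A$. Moreover, the part of $Q$ from $c_{i-1}$ to $c_i$, of length $s_i$, bounds a face of $Y\cup Q$ together with $A_i=A(c_i,c_{i-1})$. By (3), $s_i-1+t(A_i)\ge0$. Therefore

$$|Q|-1+t(A)=\sum_{i=1}^r\bigl(s_i-1+t(A_i)\bigr)+\sum_{i=1}^{r-1}\bigl(1+t(c_i)\bigr)\ge0.$$

Conversely, assume (2). By Lemma 5, $b$ is obtained from the restriction of $a_0$ by a potential $\theta$ on $E(Y)$. Extend $\theta$ arbitrarily, and put $a=a_\theta$. To verify (1) for $F=E(Y)$, it suffices to show that $a(\pi)\ge0$ for every simple path $\pi$ in $M$ whose only nodes in $Y$ are its two ends.

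If $\pi$ traverses no edge, it sweeps one corner of $Y$, and $a(\pi)$ is a value of $b$. Otherwise it traverses $s$ distinct edges, which form a trail $Q$ in the cut graph from a corner $c$ to a corner $c'$. Then $\pi$ follows part of a face boundary of $Y\cup Q$.

No edge of $Q$ is an isthmus of $Y\cup Q$, because $Q$ is a trail with both ends in the connected graph $Y$. So no edge of $Q$ appears again on this face, and the rest of the face is $A(c',c)$. Thus $a(\pi)$ is given by (3). If $c\ne c'$, it is nonnegative by (2). If $c=c'$, it equals $s-1+(2-t(c))=s+b(c)\ge0$. ∎

**Lemma 10.** *If one embedding that agrees with a frame is upward, then all are.*

*Proof.* Take a nonnegative angle function for the first embedding, fitted by an orientation that respects the directed edges. Its restriction $b$ to $Y$ satisfies (2), a condition that depends only on $b$ and the frame. So $b$ extends to a nonnegative angle function of the second embedding. One of the two orientations fitting this extension coincides on $Y$ with the original orientation, and $Y$ contains all the directed edges. ∎

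### 4.3 Logical characterization

Call a frame *small* if $Y$ is a subdivision of a multigraph with at most $3(d+1)$ edges.

**Lemma 11.** *A connected mixed graph with $d\ge1$ directed edges has a crossing-free upward drawing if and only if, after a new leaf $o$ is attached to some vertex by an undirected edge, there is a small frame with the following properties:*

1. *Some embedding agrees with the frame.*
2. *Let $H$ be a connected subgraph with at most $4d$ vertices that contains a directed edge. Then $H$ is upward in every embedding of $Y\cup H$ that agrees with the frame.*

*Proof.* Given an upward drawing, attach $o$ by a short edge in the outer face. Let $Y$ be a minimal connected subgraph containing this edge and the directed edges. Contracting these $d+1$ edges turns $Y$ into a tree whose leaves are among at most $d+1$ contracted vertices. Thus $Y$ consists of these edges and at most $2(d+1)$ paths, and is small. Read the frame from the drawing. Property 1 is immediate, and Property 2 follows by applying Lemma 10 to $Y\cup H$.

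Conversely, take an embedding given by Property 1. By Property 2 and Lemma 8, it is upward. ∎

To express Property 1, we use the cyclic orders of the frame to trace the faces of $Y$. For each face, add to the cut graph a cycle through its corners in order, and a hub adjacent to these corners. Call the result the *wheel graph*. Since $Y$ is simple and has at least two edges, every such cycle has length at least three.

**Lemma 12.** *Property 1 holds if and only if the cyclic orders describe a planar embedding of $Y$, no component of the cut graph contains corners of two different faces, and the wheel graph is planar.*

*Proof.* Necessity follows by cutting an agreeing embedding along $Y$.

Conversely, each component of the wheel graph contains exactly one wheel. Embed the component. Any other flap of the rim that lies on the side of the hub sits in a triangle of the wheel. It is therefore attached to at most two consecutive rim vertices, and can be moved across the rim. Delete the hub, reflect if necessary, and paste the resulting disk into the corresponding face of $Y$. Finally, choose the face at $o$ as the outer face. ∎

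**Lemma 13.** *For each $d$ we can construct an $\mathrm{MSO}_2$ formula $\mathrm{UPWARD}_d$ that holds on a connected mixed graph with $d$ directed edges exactly when it has a crossing-free upward drawing.*

*Proof.* For $d=0$, use planarity. Otherwise the formula guesses the neighbor of $o$, which is added using Lemma 2, and a small frame.

The degrees in $Y$ are at most $6(d+1)$. So the frame is described by the edge set of $Y$ and by labels of bounded range on edge ends, which number the edges of $Y$ around each vertex and name the assigned corners. To distinguish the two ends of an edge, we also guess a proper $5$-coloring, which every planar graph has. Each label then becomes a set of edges. That these sets describe a small frame is expressible in $\mathrm{MSO}_2$.

Define the *type* of a pair $(Y,H)$ by suppressing in $Y\cup H$ the degree-two vertices that are neither in $H$ nor ends of directed edges. We retain the labels, the directions, the vertex $o$, and membership in $Y$ and $H$. For $H$ as in Property 2, or empty, the type is a labeled multigraph of size bounded in terms of $d$. A formula can state that $(Y,H)$ has a given type: it names the retained vertices and the edges at them, and requires the appropriate paths in $Y$.

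Whether $H$ violates Property 2 depends only on the type. We can decide this by listing the embeddings of the type and applying Theorem 1. So Property 2 is a finite conjunction of statements that a type does not occur.

The first condition of Lemma 12 likewise depends only on the type of $(Y,\emptyset)$. The cut graph and wheel graph use a bounded number of copies of each vertex and edge, with each hub represented by a chosen corner of its face. By Lemma 2, the other two conditions of Lemma 12 are expressible. Lemma 11 completes the proof. ∎

## 5 Crossing minimization

### 5.1 Crossings vs treewidth

A graph with few crossings may have large treewidth, so we first discard the parts of it that cannot matter. We start from an ordinary drawing.

**Lemma 14 (Lokshtanov et al. [22]).** *In time $2^{O(k\log k)}n$ one can find a drawing of a graph with at most $k$ crossings, or determine that none exists.*

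**Lemma 15.** *Given a connected mixed graph $G$ with $d$ directed edges, in time $2^{O(k\log k)}n$ we can either decide whether $\operatorname{ucr}(G)\le k$, or find a connected subgraph $G'$ containing all the directed edges such that:*

1. *the treewidth of $G'$ is bounded by a polynomial in $k+d$;*
2. *$\operatorname{ucr}(G')\le k$ if and only if $\operatorname{ucr}(G)\le k$.*

The deleted vertices are those surrounded by many nested cycles that separate them from all crossings and directed edges. By Lemma 8, restoring them creates no obstruction. The proof is in Appendix A.

### 5.2 The algorithm

For each crossing diagram $D$ with at most $k$ crossings, let $\gamma_D$ state that $D$ can be placed in the input graph so that $G_D$ has a crossing-free upward drawing. A placement is specified by boundedly many edges and vertices, and $G_D$ has at most $d+8k$ directed edges. So Lemmas 2 and 13 let us construct $\gamma_D$ in $\mathrm{MSO}_2$. By Lemma 3, the disjunction of these formulas expresses $\operatorname{ucr}(G)\le k$.

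**Theorem 3.** *There is a computable function $f$ such that, for a mixed graph $G$ with $d$ directed edges, whether $\operatorname{ucr}(G)\le k$ can be decided in time $f(k+d)\,n$. In particular, computing the monotone crossing number is fixed-parameter tractable in its value, in linear time.*

*Proof.* For a connected graph, apply Lemma 15, and evaluate the disjunction on $G'$ by Lemma 1. Trying successive bounds up to $k$ finds the exact value, or shows that it exceeds $k$. For a disconnected graph, add the values of the components. ∎

## 6 Conclusion

We have shown that the monotone crossing number is fixed-parameter tractable, and that upward planarity of mixed plane graphs is decidable in quadratic time. The fixed-embedding algorithm uses only shortest paths, and appears easy to implement. The crossing minimization algorithm does not.

Can the monotone crossing number be computed in time $2^{O(k\log k)}n$, matching Lemma 14? The distance condition in Lemma 9 may be a starting point for a direct dynamic program. A dynamic program for all mixed graphs cannot be fixed-parameter tractable in the treewidth alone unless $\mathsf{FPT}=\mathsf W[1]$ [20], so some dependence on $d$ is to be expected. It would also be interesting to know whether Theorem 1 can be improved to near-linear time.

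## Appendix A: Proof of Lemma 15

**Construction.** Apply Lemma 14, rejecting if there is no drawing. Turn the crossings into vertices to obtain a plane multigraph $\Pi$. Call the crossings and the ends of directed edges *terminals*. Their number $q$ is at most $k+2d$. If $q=0$, accept.

Form a plane graph $R$ from $\Pi$ by adding in each face a vertex adjacent to all vertices of that face. Choose a terminal $\rho$, and let $T$ be a union of shortest paths in $R$ from $\rho$ to the terminals, one for each.

The graph $\Pi_1=\Pi-V(T)$ is a subgraph of $G$ with no directed edges. Since $T$ is connected, it lies in one face of $\Pi_1$, which we regard as the outer face. Obtain $\Pi_{j+1}$ from $\Pi_j$ by deleting the vertices on its outer face. Put

$$h=4(d+8k),\qquad \ell=(4k+1)(h+1)+1,\qquad G'=G-V(\Pi_{\ell+1}).$$

Breadth-first searches carry out this construction in linear time.

A *ring of level $j$* is a cycle of $\Pi_j$ whose edges all lie on its outer face. The vertices of $\Pi_{j+1}$ are exactly those strictly inside rings of level $j$. Rings of one level have disjoint interiors, and no path of $\Pi_j$ outside a ring of level $j$ joins two of its vertices. Paths through deleted vertices can be rerouted along rings of level $\ell$, so $G'$ is connected.

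**Treewidth.** Every vertex of $\Pi'=\Pi-V(\Pi_{\ell+1})$ is within distance $2\ell$ of $T$ in $R$. Call distance from $\rho$ in $R$ *depth*. Each path of $T$ has at most one vertex of each depth. So the vertices of $\Pi'$ of any one depth are covered by at most $q(4\ell+1)$ balls of radius $2\ell$ in $R$.

Suppose that $\Pi'$ has a grid minor, and call a branch set *central* if it is outside the $4\ell+1$ outermost rows and columns on each side. If the rows or columns of two central branch sets differ by more than $4\ell$, then $4\ell$ disjoint concentric cycles of the grid separate them in the plane. They therefore cannot meet the same ball. It follows that each depth occurs in at most $q(4\ell+1)^2$ rows, and equally many columns, of the central subgrid.

The union of a row and a column of this subgrid is connected, so its depths form an interval. Any two such unions intersect, so some depth occurs in all of them. That depth occurs in every row or in every column. Thus the grid has side $O(q\ell^2)$, and $\Pi'$ has treewidth $O(q\ell^2)$. Deleting at most $2k$ edges from $G'$ leaves a subgraph of $\Pi'$, which proves Property 1.

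**Equivalence.** Deleting vertices cannot increase $\operatorname{ucr}$. For the converse, restore the interiors of the rings of level $\ell$ one at a time. Let $G^-\subseteq G^+$ be consecutive graphs in this process; both are connected. Let $Z_\ell$ be the ring being filled, and let $Z_j$ be the ring of level $j$ that encloses it. The words "inside" and "outside" below refer to $\Pi$.

Take an upward drawing $\Gamma$ of $G^-$ with at most $k$ crossings. Its crossed edges have at most $4k$ ends. By the choice of $\ell$, there are indices $i$ and $j=i+h<\ell$ such that every such end lies outside $Z_i$, or on or inside $Z_{j+1}$. In particular, $Z_j$ is uncrossed in $\Gamma$.

Let $B$ be the flap of $Z_j$ in $G^+$ that contains $Z_{j-1}$. It contains everything outside $Z_{j-1}$, and it is a subgraph of $G^-$. Every other flap lies in $\Pi_j$. Such a flap is either inside $Z_j$, or is attached at only one vertex and can be moved inside. So $Z_j$ and these other flaps have a crossing-free drawing in which $Z_j$ bounds a face.

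In $\Gamma$, the flap $B$ lies on one side of the uncrossed cycle $Z_j$. Keep $B\cup Z_j$ as drawn, erase the rest, and draw all other flaps without crossings on the other side. This gives a drawing of $G^+$ with at most $k$ crossings. Planarize it as in Section 2.3, directing each crossed edge the way it rises in $\Gamma$. The resulting mixed plane graph has at most $d+8k$ directed edges. All of them arise from edges with both ends outside $Z_i$, and so do all its crossing vertices.

If this plane graph were not upward, Lemma 8 would give a connected subgraph with at most $h$ vertices that contains a directed edge and is not upward. That subgraph cannot reach $Z_j$, since it would have to meet all the $h+1$ disjoint cycles $Z_i,\dots,Z_j$. It is therefore part of the planarization of $B$, and is drawn exactly as in the upward drawing $\Gamma$. This contradiction, together with Lemma 3, shows that $\operatorname{ucr}(G^+)\le k$. ∎
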